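\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{con}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{examp}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Toric orbifolds and simple defect polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Rocco's classification of defect polytopes is extended from Delzant
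polytopes to all simple lattice polytopes. They are projective joins twisted by
a lattice simplex, subject to one explicit inequality, and they have lattice
width one. Without simplicity, her invariant is shown to vanish on polytopes of
arbitrarily large width.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers two questions about the vanishing of an alternating sum of
volumes. The first concerns simple polytopes and the second arbitrary ones.

Let $P$ be a lattice polytope of dimension $r\geq1$ and $X(P)$ its complex
projective toric variety. The volume $\Vol(F)$ of a face is measured with the
lattice in its affine span, and we put $v(F)=(\dim F)!\Vol(F)$. For $t\geq 1$ let
$$c_t(P)=\sum_{F}(-1)^{\codim F}(\dim F+t)!\,\Vol(F),\qquad c(P)=c_1(P),$$
where $F$ runs over the nonempty faces. If $P$ is simple, let $\mult_F$ be the
multiplicity of the normal cone of $F$ and
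$$c^*(P)=\sum_{F}(-1)^{\codim F}(\dim F+1)!\,\frac{\Vol(F)}{\mult_F}.$$

Suppose that $P$ is Delzant, so that $X(P)$ is smooth. Di Rocco \cite{DR} proved
that the following are equivalent: $c(P)=0$; the variety $X(P)$ has dual defect;
$P$ is the projective join of $k+1$ polytopes of dimension $m<k$. She
conjectured that some form of projective join accounts for the vanishing of
$c(P)$ in the singular case as well \cite[\S4.3]{DR}.

\begin{problem}\label{q1}
Find all simple lattice polytopes for which $c(P)$, $c_t(P)$ or $c^*(P)$ is zero.
\end{problem}

The dual defect of singular toric varieties is now understood. Casagrande and
Di Rocco \cite{CDR} treated simple very ample polytopes, and Furukawa and Ito
\cite{FI} arbitrary point configurations. This does not settle Problem \ref{q1},
because the equivalence above breaks down. The triangle with vertices
$(0,0),(2,0),(0,1)$ defines a quadric cone, which has dual defect, but it has
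$c=1$ and $c^*=\frac12$. Concerning $c(P)$ itself, nonnegativity is proved in
\cite[11, 1.6]{GKZ} for quasi-smooth polytopes. Dickenstein and Nill \cite{DN}
treated simplices by counting points in a parallelepiped. They also showed that
large codegree forces $c(P)=0$ for simple $P$, and that the converse holds for
Delzant $P$.

To state the answer, let $S=\Conv\{s_0,\dots,s_k\}\subset\R^k$ be a lattice
simplex. Let $P_0,\dots,P_k\subset\R^m$ be $m$-dimensional lattice polytopes with
the same normal fan, where $m\geq0$. Their \emph{projective join twisted by $S$}
is
$$\PP_S(P_0,\dots,P_k)=\Conv\bigcup_i P_i\times\{s_i\}\subset\R^{m+k}.$$
This is a twisted Cayley sum in the sense of \cite{CDR}. It is simple exactly
when the $P_i$ are, and for the standard simplex $S=\Delta_k$ it is the
projective join of \cite{DR}. Put
$$\Gamma_S=\Big\{\lambda\in\Q^{k+1}:\sum_i\lambda_i(s_i,1)\in\Z^{k+1}\Big\},
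\qquad \Lambda_S=\Gamma_S/\Z^{k+1}\subset(\Q/\Z)^{k+1}.$$
The group $\Lambda_S$ has order $v(S)$. With $\supp g=\{i:g_i\neq0\}$, define
$$w(S)=\max_{g\in\Lambda_S}|\supp g|,\qquad
w^*(S)=\Big|\bigcup_{g\in\Lambda_S}\supp g\Big|.$$
Thus $w^*(S)$ counts the vertices of $S$ at lattice distance greater than one
from the opposite facet. In \S\ref{class} we prove:

\begin{theorem}\label{A}
Let $P$ be a simple lattice polytope of dimension $r\geq 1$, and let $t\geq1$.
\begin{itemize}
\item[(a)] $c_t(P)=0$ if and only if $P\cong\PP_S(P_0,\dots,P_k)$ with
$$2m+w(S)\leq r-t,\qquad m=\dim P_i=r-k.$$
\item[(b)] $c^*(P)=0$ if and only if $P\cong\PP_S(P_0,\dots,P_k)$ with
$2m+w^*(S)\leq r-1$.
\item[(c)] In both cases $P$ has lattice width one, i.e.\ it is a Cayley
polytope.
\end{itemize}
\end{theorem}

No very ampleness or spanning condition is assumed. Theorem \ref{A} proves
Di Rocco's conjecture for simple polytopes, and her classification is the case
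$w(S)=0$ with Delzant $P_i$.

For non-simple polytopes, Joswig and Paffenholz \cite{JP} found that $c(P)$ can be
negative. They also observed that the two-fold pyramid over the unit square has
$c=0$ and is not a join of polytopes with a common normal fan. That polytope is
still a Cayley polytope, which leaves a weaker form of the conjecture open.

\begin{problem}\label{q2}
Does $c(P)=0$ force an arbitrary lattice polytope to have width one, or at least
bounded width?
\end{problem}

In \S\ref{nonsimple} we show that it does not.

\begin{theorem}\label{B}
For all $t,N\geq1$ there is a lattice polytope $P$ of lattice width at least $N$
with $c_1(P)=\dots=c_t(P)=0$.
\end{theorem}

The proof in \cite{DR} rests on the jet bundle and on adjunction theory for
manifolds. Here we write $c(P)$ as a sum of nonnegative local terms, one for each
critical point of a pencil. The critical points in the open orbit, together with
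\cite{FI}, yield the twisted join. Those in certain boundary orbits yield the
inequality. The use of constructible functions for such degree formulas follows
Matsui and Takeuchi \cite{MT}.

\section{Toric orbifolds with degenerate dual variety}

A finite set $A\subset\Z^r$ defines a possibly non-normal toric variety
$X_A\subset\PP^{|A|-1}$. We call $A$ \emph{defective} if the dual variety of
$X_A$ has codimension at least two. The empty variety has dimension $-1$, so a
single point is not defective, while the vertex set of a simplex of positive
dimension is. We apply this notion only to vertex sets.

\subsection{The fibration}
We need the following part of the main theorem of \cite{FI}, applied in the
affine lattice generated by $A$.

\begin{theorem}[Furukawa--Ito]\label{FI}
Let $A\subset\Z^r$ be defective, with affine span $\R^r$. Then there are an affine
map $\R^r\to\R^q$ sending $A$ onto the vertex set of $\Delta_q$, with fibers
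$A_0,\dots,A_q$ in $A$, and a linear subspace $C\subset\R^r$ with $\dim C<q$, with
the following property. If $U_j$ is the linear span of $A_j-A_j$, the sum of the
images of $U_0,\dots,U_q$ in $\R^r/C$ is direct.
\end{theorem}

The next proposition is an analogue of \cite[Theorem 6.1]{CDR} for the vertex
set, which need not define an embedding of $X(P)$.

\begin{proposition}\label{fib}
If $P$ is simple and its vertex set is defective, then
$P\cong\PP_S(P_0,\dots,P_k)$ with $k>m=\dim P_i$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{FI} to the vertex set, and let $\xi_0,\dots,\xi_q$ be the
pull-backs of the barycentric coordinates of $\Delta_q$. Let $I_j$ be the set of
facets containing the face $\{\xi_j=0\}$. Since $P$ is simple,
$\xi_j=\sum_{i\in I_j}\ell_i$, where $\ell_i$ is an affine function that is
nonnegative on $P$ and cuts out the facet $i$. The sets $I_j$ are disjoint,
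because a facet in two of them would contain every vertex. Number their union as
$I=\{0,\dots,k\}$. Then $k\geq q\geq1$ and $\sum_{i\in I}\ell_i=1$.

A vertex $p\in A_j$ lies on all facets in $I\setminus I_j$. Some edge at $p$ leaves
the face $\{\xi_j=1\}$, and its other end lies on all facets in $I_j$. Only one
facet contains that end and misses $p$. Hence $p$ misses exactly one facet in $I$.

So $(\ell_0,\dots,\ell_k)$ maps the vertices of $P$ onto the vertices of a
$k$-simplex. The kernel $K$ of its linear part has dimension $m=r-k$. The face
$P_i=\{\ell_i=1\}$ is a nonempty intersection of $k$ facets, so it has dimension
$m$ and is parallel to $K$.

A vertex of $P_i$ lies on a set $\tau$ of $m$ facets outside $I$. For $i'\neq i$,
the edge at this vertex that leaves the facet $i'$ ends at a vertex of $P_{i'}$
with the same set $\tau$. The normal cones of $P_i$ and $P_{i'}$ at these
vertices are both generated by the restrictions to $K$ of the normals of the
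facets in $\tau$. So the $P_i$ have the same normal fan. Let $S$ be the image of
$P$ in $\R^r/K$. Splitting $\Z^r\to\Z^r/(K\cap\Z^r)$ gives
$P\cong\PP_S(P_0,\dots,P_k)$.

Finally $P_i\subset\Conv A_j$ for $i\in I_j$, so $K\subset U_0\cap U_1$. This
forces $K\subset C$, and $m\leq\dim C<q\leq k$.
\end{proof}

\subsection{Critical points of a pencil}
Let $A$ be the vertex set of $P$. The torus orbits $O_F$ form a Whitney
stratification of $X=X(P)$. The monomials in $A$ have no common zero on $X$, and
the morphism $X\to X_A$ is \'etale from each orbit onto its image.

Take general linear combinations $\sigma,\sigma'$ of these monomials, with zero
loci $H,H'$. By Bertini's theorem $H$, $H'$ and $H\cap H'$ are transverse to all
orbits. Let $f=\sigma/\sigma'$, and let $\Sigma\subset X\setminus H'$ be the set of
critical points of the restrictions of $f$ to the orbits. For each $F$, the pairs
consisting of a point of $O_F$ and a hyperplane tangent to $O_F$ at that point
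form a variety of dimension $|A|-2$. Therefore $\Sigma$ is finite.

Let $\alpha:X\to\Q$ be a function with constant value $\alpha(F)$ on each $O_F$.
Write $\chi(\,\cdot\,,\alpha)$ for the Euler characteristic weighted by $\alpha$.
If $M_x$ is the Milnor fiber of $f$ at $x$, put
$$\mu(\alpha,x)=\alpha(x)-\chi(M_x,\alpha).$$
This number is linear in $\alpha$ and depends only on $\alpha$ near $x$. If $W$ is
an orbit closure that contains $x$ and is smooth there, then
\begin{equation}\label{milnor}
\mu\big((-1)^{\dim W}1_W,x\big)=\text{the Milnor number of $f|_W$ at $x$}.
\end{equation}
The right side is nonnegative, and it is positive when $x$ is a critical point of
$f|_W$. This includes the case $W=\{x\}$.

\begin{definition}
The function $\alpha$ is \emph{effective} if, on each affine toric chart, it is a
positive multiple of $x\mapsto\chi(\mathcal F_x)$ for some perverse sheaf
$\mathcal F$ constructible with respect to the orbits.
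\end{definition}

\begin{lemma}\label{pencil}
\begin{itemize}
\item[(i)] $\sum_F(-1)^{\dim F}(\dim F+1)\,v(F)\,\alpha(F)
=\sum_{x\in\Sigma}\mu(\alpha,x)$.
\item[(ii)] If $\alpha$ is effective, then $\mu(\alpha,x)\geq0$ for all
$x\in\Sigma$.
\item[(iii)] If the vertex set of $F$ is not defective, then $\Sigma$ meets $O_F$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The total space of the pencil maps to $\PP^1$, and this map is a stratified
submersion away from $\Sigma$. Computing its weighted Euler characteristic fiber
by fiber gives
$$\chi(X,\alpha)-2\chi(H,\alpha)+\chi(H\cap H',\alpha)
=\sum_{x\in\Sigma}\mu(\alpha,x).$$
Let $e=\dim F$. By Khovanskii's formula \cite{Kh}, the intersection of $O_F$ with
$j$ general members of the linear system has Euler characteristic $v(F)$ times
the coefficient of $z^e$ in $(z/(1+z))^j$. So $O_F$ contributes $\alpha(F)v(F)$
times the coefficient of $z^e$ in $(1+z)^{-2}$, which is $(-1)^e(e+1)$.

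(ii) Let $\alpha=\chi(\mathcal F)$ near $x$. Then $\mu(\alpha,x)$ is the Euler
characteristic of the stalk at $x$ of the shifted vanishing cycle complex
$\phi_{f-f(x)}\mathcal F[-1]$. This complex is perverse and is supported in the
stratified critical locus \cite[\S4.2, \S5.2]{Di}. A perverse sheaf with finite
support is concentrated in degree zero.

(iii) If $F$ is a vertex this is clear. Otherwise the pencil, restricted to $F$,
meets the dual hypersurface in a general point. The corresponding member is
singular at a point of $O_F$. That point is not on $H\cap H'$, by transversality,
so it belongs to $\Sigma$.
\end{proof}

\begin{lemma}\label{eff}
Let $P$ be simple. Let $P^0$ be the same polytope, taken with a sublattice of
finite index that contains the vertices, and let $v^0$ be its normalized volume.
Put $\iota(F)=v(F)/v^0(F)$. Then
$$\alpha(F)=(-1)^r\iota(F)\qquad\text{and}\qquad
\alpha^*(F)=(-1)^r\iota(F)/\mult_F$$
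are effective functions on $X(P^0)$. Here $\mult_F$ refers to $P$. For a general
pencil on $X(P^0)$,
$$c(P)=\sum_{x\in\Sigma}\mu(\alpha,x),\qquad
c^*(P)=\sum_{x\in\Sigma}\mu(\alpha^*,x).$$
\end{lemma}

\begin{proof}
The inclusion of lattices gives a finite map $\rho:X(P)\to X(P^0)$ with $\iota(F)$
points over each point of $O_F$. The chart of $X(P)$ at a vertex is the preimage
of the corresponding chart of $X(P^0)$. It is a quotient $\pi:\C^r\to\C^r/G$ by a
finite group, and $\pi$ has $|G|/\mult_F$ points over each point of $O_F$. Direct
images under finite maps preserve perversity \cite[\S5.2]{Di}. Hence
$\pi_*\Q[r]$ and its direct summand $\Q[r]$ are perverse, and so are their direct
images under $\rho$. These have Euler characteristics $|G|\alpha^*$ and $\alpha$.
The two formulas are Lemma \ref{pencil}(i) for $P^0$.
\end{proof}

\begin{corollary}\label{first}
Let $P$ be simple. Then $c^*(P)\geq0$, and $0\leq 2c_t(P)\leq c_{t+1}(P)$ for all
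$t\geq1$. If $c(P)=0$ or $c^*(P)=0$, then $P\cong\PP_S(P_0,\dots,P_k)$ with $k>m$.
\end{corollary}

\begin{proof}
Take $P^0=P$. Lemmas \ref{pencil} and \ref{eff} give $c(P)\geq0$ and
$c^*(P)\geq0$. As in \cite[\S4.2]{DR}, we pass to a prism. The identity
$c_{t+1}(P)=2c_t(P)+c_t(P\times[0,1])$ gives the other inequalities by induction
on $t$.

If the vertex set is not defective, then $\Sigma$ contains a point of the open
orbit. By \eqref{milnor} this point contributes positively to $c(P)$ and to
$c^*(P)$. So the last assertion follows from Proposition \ref{fib}.
\end{proof}

\section{Defect polytopes}

Put
$$\Phi_P(x)=\sum_{F\neq\emptyset}(-1)^{\codim F}v(F)\,x^{\dim F+1}.$$
Then $c_t(P)$ is the $t$-th derivative of $x^{t-1}\Phi_P(x)$ at $x=1$, and adding
a constant to $\Phi_P$ does not change this derivative. So if $\Phi_P-\Phi_P(1)$
vanishes to order exactly $d+1$ at $x=1$, then $c_t(P)=0$ for $1\leq t\leq d$ and
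$c_{d+1}(P)\neq0$.

\subsection{The faces of a twisted join}
Let $P=\PP_S(P_0,\dots,P_k)$ be simple. We identify $P$ with
$\Conv\bigcup_iP_i\times\{e_i\}\subset\R^m\times\R^{k+1}$, taken with the lattice
$\Z^m\times\Gamma_S$. The sublattice $\Z^m\times\Z^{k+1}$ gives the ordinary
projective join $P^0$.

A cone of the common normal fan selects parallel faces $F_i\subset P_i$ of some
dimension $e$. We write $F=(F_0,\dots,F_k)$, and $K_F$ for the linear space
parallel to the $F_i$. The nonempty faces of $P$ are
$$F_I=\Conv\bigcup_{i\in I}F_i\times\{e_i\},\qquad
\emptyset\neq I\subset\{0,\dots,k\},\qquad \dim F_I=e+|I|-1.$$
When $e=m$ we write $P_I$ for $F_I$.

By Minkowski's theorem
$\Vol(\sum\lambda_iF_i)=\sum_{|\nu|=e}V_F(\nu)\lambda^\nu/\nu!$, where
$\nu\in\mathbb N^{k+1}$ and the mixed volumes $V_F(\nu)$ are positive.
Integration over the simplex spanned by the $e_i$, $i\in I$, gives
\begin{equation}\label{vol}
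v^0(F_I)=\sum_{|\nu|=e,\ \supp\nu\subset I}V_F(\nu).
\end{equation}

Choose vertices $p_i\in F_i$. The linear span of $F_I$ consists of the
$(y,\lambda)$ with $\supp\lambda\subset I$ and $y-\sum\lambda_ip_i\in K_F$. The
index $\iota(F_I)$ is the number of classes in $\Lambda_S$ represented by a
lattice point of this span. Therefore
\begin{equation}\label{index}
\iota(F_I)=\#\{g\in\Lambda_F:\supp g\subset I\},\qquad
\Lambda_F=\Big\{g\in\Lambda_S:\sum_i g_ip_i\in\Z^m+K_F\Big\}.
\end{equation}
The subgroup $\Lambda_F$ can be proper. It does not depend on $I$, and it equals
$\Lambda_S$ when $e=m$.

Let $h_i$ be the lattice distance from $s_i$ to the opposite facet of $S$. The
primitive normal to that facet is the linear part of $h_i\lambda_i$. So $h_i=1$
exactly when $g_i=0$ for all $g\in\Lambda_S$. We put $Z^*=\{i:h_i=1\}$, a set with
$k+1-w^*(S)$ elements.

\begin{proposition}\label{vanish}
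\begin{itemize}
\item[(a)] If $d=r-2m-w(S)\geq0$, then $c_t(P)=0$ for $1\leq t\leq d$, and
$c_{d+1}(P)\neq0$.
\item[(b)] If $2m+w^*(S)<r$, then $c^*(P)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Substitute \eqref{vol} and \eqref{index} into $\Phi_P$. For fixed $F,g,\nu$,
sum over the sets $I$ containing $\supp g\cup\supp\nu$. Allowing $I=\emptyset$
only adds a constant, since it forces $e=0$. With $u=|\supp g\cup\supp\nu|$ we
get
\begin{equation}\label{Phi}
\Phi_P(x)=\mathrm{const}+\sum_F\sum_{g\in\Lambda_F}\sum_{|\nu|=e}
(-1)^{m-e}\,V_F(\nu)\,x^{e+u}(x-1)^{k+1-u}.
\end{equation}
Here $k+1-u\geq k+1-w(S)-e\geq d+1$. Equality requires $e=m$, so all terms of
order $d+1$ at $x=1$ have positive sign. Such terms exist: take $g$ with largest
support, and take for $\nu$ the indicator vector of $m$ indices outside
$\supp g$. So $\Phi_P-\Phi_P(1)$ has order exactly $d+1$.

(b) The hypothesis says that $|Z^*|\geq m+2$. Let $I\neq\emptyset$ and
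$i\in Z^*\setminus I$. By \eqref{index}, $\iota(F_{I\cup i})=\iota(F_I)$. The normal
cone of $F_I$ is obtained from that of $F_{I\cup i}$ by adding one ray, whose
primitive generator is $\lambda_i$. For $j\in I$, the lattice vector
$(p_i,e_i)-(p_j,e_j)$ pairs to $1$ with this generator and to $0$ with the
others. So the two cones have the same multiplicity.

It follows that $\iota(F_I)/\mult_{F_I}$ depends only on $F$ and
$I\setminus Z^*$. Divide each term of $\Phi_P$ by the multiplicity of its face,
and expand by \eqref{vol}. For fixed $F$, $\nu$ and $I\setminus Z^*$, the sum over
$I\cap Z^*$ is, up to a constant, divisible by $(x-1)^{|Z^*\setminus\supp\nu|}$.
The exponent is at least two. So the derivative at $1$, which is $c^*(P)$,
vanishes.
\end{proof}

Outside the range of Proposition \ref{vanish}, formula \eqref{Phi} expresses
$c(P)$ by terms of both signs. The pencil shows that they never cancel.

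\begin{proposition}\label{positive}
Assume $k\geq m$. If $2m+w(S)\geq r$, then $c(P)>0$. If $2m+w^*(S)\geq r$, then
$c^*(P)>0$.
\end{proposition}

\begin{proof}
The orbits of the faces $P_I$ form the smooth open subset
$U=(\C^*)^m\times\PP^k$ of $X(P^0)$. The closure in $U$ of the orbit of $P_J$ is
$W_J=(\C^*)^m\times\PP^J$, where $\PP^J$ is a coordinate subspace. We claim that on
$U$ the functions of Lemma \ref{eff} are
\begin{equation}\label{decomp}
\alpha=\sum_{J\neq\emptyset}n_J(-1)^{\dim W_J}1_{W_J},\qquad
\alpha^*=\sum_{J\neq\emptyset}n_J^*(-1)^{\dim W_J}1_{W_J},
\end{equation}
with the nonnegative coefficients
$$n_J=\#\{g\in\Lambda_S:g_i\neq0\text{ for all }i\notin J\},\qquad
n_J^*=v(S)\prod_{i\notin J}\Big(1-\frac1{h_i}\Big).$$
Indeed, inclusion-exclusion gives
\begin{align*}
\sum_{J\supset I}(-1)^{k+1-|J|}n_J&=\#\{g\in\Lambda_S:\supp g\subset I\},\\
\sum_{J\supset I}(-1)^{k+1-|J|}n_J^*&=v(S)\Big/\prod_{i\notin I}h_i.
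\end{align*}
The first number is $\iota(P_I)$. It also equals $v(S_I)$, where $S_I$ is the face
of $S$ with vertices $s_i$, $i\in I$. To identify the second number, project along
$S_I$, sending $S_I$ to the origin. The images $\bar s_i$, $i\notin I$, satisfy
$v(S)=v(S_I)\,|\det(\bar s_i)|$. Their pairing with the primitive normals of the
facets through $S_I$ is the diagonal matrix with entries $h_i$. Hence
$\mult_{P_I}|\det(\bar s_i)|=\prod_{i\notin I}h_i$, and the second number is
$\iota(P_I)/\mult_{P_I}$. This proves \eqref{decomp}.

If $2m+w(S)\geq r$, some $g$ has at most $m+1$ zero coordinates. As $k\geq m$,
there is a set $J$ with $|J|=m+1$ and $n_J>0$. Likewise, if $2m+w^*(S)\geq r$,
there is a set $J\supset Z^*$ with $|J|=m+1$, and then $n_J^*>0$.

For $|J|=m+1$ the vertex set of $P_J$ is not defective. This is the Cayley trick
of \cite{GKZ}, and we recall the argument for $m\geq1$. The vertex monomials of
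$P_i$ realize every $1$-jet at the identity of $(\C^*)^m$. Choose combinations
$f_i$ of them, $i\in J$, that vanish at the identity, and whose differentials there
span the cotangent space and add up to zero. Then $\sum_{i\in J}y_if_i$ has a
singular point with nondegenerate Hessian at $(1,[1:\dots:1])$. So the dual
variety is a hypersurface.

By Lemma \ref{pencil}(iii), $\Sigma$ contains a point $x$ of the open orbit of
$W_J$. By \eqref{milnor} and \eqref{decomp} we have $\mu(\alpha,x)\geq n_J$ and
$\mu(\alpha^*,x)\geq n_J^*$. All other points of $\Sigma$, including those outside
$U$, contribute nonnegatively by Lemmas \ref{pencil}(ii) and \ref{eff}.
\end{proof}

\subsection{The classification of simple defect polytopes}\label{class}

\begin{proof}[Proof of Theorem \ref{A}]
The conditions in (a) and (b) are sufficient by Proposition \ref{vanish}.

Suppose that $c_t(P)=0$. By Corollary \ref{first}, $c(P)=0$ and
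$P\cong\PP_S(P_0,\dots,P_k)$ with $k>m$. Proposition \ref{positive} gives
$d=r-2m-w(S)\geq1$. Then $c_{d+1}(P)\neq0$ by Proposition \ref{vanish}, so
$c_j(P)>0$ for all $j>d$ by Corollary \ref{first}. Hence $t\leq d$, which proves
(a). If $c^*(P)=0$, then Corollary \ref{first} and Proposition \ref{positive}
give (b) directly.

For (c) we use a product familiar from zero-sum theory \cite{Ol}. In both cases
$w(S)\leq k-1$, so every $g\in\Lambda_S$ has a zero among $g_1,\dots,g_k$. The
characters $\psi_j(g)=\exp(2\pi\sqrt{-1}\,g_j)$ therefore satisfy
$$(1-\psi_1)\cdots(1-\psi_k)=0\quad\text{on }\Lambda_S.$$
Expand the product. Since distinct characters are linearly independent, there is
a nonempty $J\subset\{1,\dots,k\}$ with $\prod_{j\in J}\psi_j=1$. Then
$\sum_{j\in J}\lambda_j$ is integral on $\Gamma_S$. On the vertices of $P$ it takes
exactly the values $0$ and $1$.
\end{proof}

The coordinates of an element of $\Lambda_S$ add up to zero, so $w(S)\neq1$. Some
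consequences:
\begin{itemize}
\item If $P$ is Delzant, then $X(S)$ is smooth, so $S=j\Delta_k$. For $j\geq2$ we
have $w(S)\geq k$, which violates the inequality. So $S=\Delta_k$, and we recover
the classification of \cite{DR}.
\item The only lattice polygon with $c=0$ is $\Delta_2$.
\item The simple three-dimensional polytopes with $c=0$ are the projective joins
of three segments, the two-fold lattice pyramids over segments, and the lattice
pyramid over $2\Delta_2$. Indeed, let $w(S)=2$. If all nonzero elements have the
same support, $S$ is an iterated pyramid over a segment. If $g,g'\neq0$ have
different supports, then considering $g\pm g'$ shows that the supports meet and
that both elements have order two. This leaves only the group of $2\Delta_2$.
\item A twist with $m>0$ and $S\neq\Delta_k$ first occurs in dimension five.
\end{itemize}

\subsection{Polytopes that are not simple}\label{nonsimple}
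Let $Q$ be a lattice polytope with a vertex at the origin. Call a face \emph{far}
if it does not contain $0$. The empty face is far, with dimension $-1$ and
$v(\emptyset)=1$. For a far face $G$ put $\widehat G=\Conv(G\cup\{0\})$, and call
$h(G)=v(\widehat G)/v(G)$ its \emph{height}. If $G\neq\emptyset$, the linear
function on the span of $G$ that equals $1$ on $G$ maps the lattice onto
$\frac1{h(G)}\Z$. Define
$$a_Q(x)=\sum_{F\ni0}(-1)^{\codim F}v(F)\,x^{\dim F},\qquad
b(Q)=\sum_{G\text{ far}}(-1)^{\codim G-1}v(\widehat G),$$
and $a(Q)=a_Q(1)$. The \emph{free sum} of two such polytopes is
$Q\oplus Q'=\Conv(Q\times\{0\}\cup\{0\}\times Q')$.

\begin{lemma}\label{sum}
Both $a_Q(x)$ and $b(Q)$ are multiplicative for free sums. The far faces of
$Q\oplus Q'$ are the joins of a far face $G$ of $Q$ and a far face $G'$ of $Q'$,
and such a join has height $\mathrm{lcm}(h(G),h(G'))$. The lattice width of
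$Q\oplus Q'$ is the smaller of the two widths.
\end{lemma}

\begin{proof}
A linear function with maximum $0$ on $Q\oplus Q'$ selects a face $F\oplus F'$ with
$0\in F$ and $0\in F'$. One with positive maximum selects a join of far faces. All
such pairs occur. Triangulating from the origin shows that $v$ is multiplicative
for free sums, and the cone over the join of $G$ and $G'$ is
$\widehat G\oplus\widehat{G'}$. This gives the multiplicativity. The height is read
off from the group $\frac1{h(G)}\Z+\frac1{h(G')}\Z$. The assertion on widths
follows by restricting linear functions to the summands, and by extending them
by zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume $N\geq2$ and fix a prime $p>N^3$.

\emph{Step 1: a polytope with $b/a>1$.} Let $B$ be the cube $[0,1]^3$ with the
lattice $\Z^3+\Z\cdot\frac1p(1,N,N^2)$. An integral linear function is a vector
$u\in\Z^3$ with $p\mid u_1+Nu_2+N^2u_3$, and its width on $B$ is $\sum|u_i|$. If
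this is less than $N$, then $u_1+Nu_2+N^2u_3=0$, and hence $u=0$. So $B$ has width
at least $N$.

The three far facets have height $p$. Every other proper face lies in a plane
$x_i=0$ or $x_i=x_j$. These planes contain no new lattice points, because $1,N,N^2$
are distinct and nonzero modulo $p$. So the nine far edges and the seven far
vertices have height one, and
$$a(B)=6p-6+3-1=6p-4,\qquad b(B)=6p-9+7-1=6p-3.$$

\emph{Step 2: polytopes with $b/a<1$.} For $j\geq1$ prime to $p$, let $D_j$ be the
quadrilateral with vertices $(0,0),(p,-j),(p,p),(0,p)$. It contains $[0,p]^2$, so
its width is at least $p$. Its far faces have height $1$ or $p$, and
$$a(D_j)=p(2p+j-1),\qquad b(D_j)=p(2p+j-2).$$
This realizes the ratio $b/a=(n-1)/n$ for every $n\geq2p$ with
$n\not\equiv-1\pmod p$. For $n\equiv-1$ the same ratio is realized by a free sum of
two quadrilaterals, since $\frac{n-1}n=\frac{2n-2}{2n-1}\cdot\frac{2n-1}{2n}$. Every
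rational number in $(0,1)$ is a telescoping product of such ratios.

Take enough copies of $B$ to make $b/a$ exceed $p$, and then add quadrilaterals.
We obtain a free sum $R$ of width at least $N$, all of whose heights divide $p$,
with $b(R)=p\,a(R)$.

\emph{Step 3: a polytope with $a=0$.} Let $Q=\Conv(\{0\}\cup R\times\{p\})$. Its
width is at least $N$ and its heights divide $p$. Its faces through the origin are
the pyramids over $E\times\{p\}$, where $E$ is a possibly empty face of $R$. If
$0\in E$, the pyramid has normalized volume $p\,v(E)$. If $E$ is far and nonempty,
the span of the pyramid is the graph of the linear function equal to $p$ on $E$.
This function is integral because $h(E)\mid p$, so the normalized volume is
$v(\widehat E)$. The same value is correct for $E=\emptyset$. Hence
$$a(Q)=p\,a(R)-b(R)=0.$$

\emph{Step 4.} Let $Q'$ be the free sum of $t+1$ copies of $Q$. Choose distinct
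primes $p_0,\dots,p_t>p$, and put
$$P=Q'\oplus[0,p_0]\oplus\dots\oplus[0,p_t].$$
Its width is at least $N$. The faces through the origin contribute
$x\,a_Q(x)^{t+1}\prod_i(p_ix-1)$ to $\Phi_P$, which is divisible by $(x-1)^{t+1}$.
A far face of $P$ is the join of a far face $G$ of $Q'$ with some of the $t+1$ far
endpoints. The heights involved are pairwise coprime, so by Lemma \ref{sum} this
join has normalized volume $v(G)$. Summing over the subsets of endpoints shows
that the far faces, the empty one included, also contribute a multiple of
$(x-1)^{t+1}$. Thus $\Phi_P$ is constant modulo $(x-1)^{t+1}$, and
$c_1(P)=\dots=c_t(P)=0$.
\end{proof}

\section{Final remarks and conjectures}

\subsection{The codegree}
The codegree of $P$ is the least $j\geq1$ such that $jP$ has an interior lattice
point. Delzant polytopes with $\codeg P\geq\frac{r+3}2$ are classified in
\cite{DN}, and a recent preprint \cite{Cay} shows that every lattice polytope in
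this range is a Cayley polytope. For simple polytopes Theorem \ref{A} gives the
precise structure.

\begin{corollary}
A simple lattice polytope $P$ has $\codeg P\geq\frac{r+3}2$ if and only if
$P\cong\PP_S(P_0,\dots,P_k)$ with $\codeg S\geq\frac{r+3}2$.
\end{corollary}

\begin{proof}
Projection onto $S$ gives $\codeg P\geq\codeg S$. Conversely, a simple polytope of
codegree at least $\frac{r+3}2$ has $c(P)=0$, by \cite[Theorem 2.1]{DN}; see also
\cite{DNV}. Write $P$ as in Theorem \ref{A}(a). An interior lattice point of $jS$
is given by some $\lambda\in\Gamma_S$ with positive coordinates, and at least
$m+2$ of them are integers. The fiber $\sum\lambda_iP_i$ of $jP$ over this point
therefore contains a translate of the sum of $m$ independent lattice segments and
one full-dimensional polytope. Every translate of a lattice parallelepiped
contains a lattice point, so the fiber has an interior lattice point. Hence
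$\codeg P=\codeg S$.
\end{proof}

\subsection{The twisting simplex}
Every finite subgroup of $(\Q/\Z)^{k+1}$ whose elements have coordinate sum zero is
of the form $\Lambda_S$. So the simplices in Theorem \ref{A} correspond to codes
with bounded maximal weight, and we do not attempt to list them. Those with
$w(S)\leq k$ are the thin simplices of \cite{GKZ}; see \cite{BKN}.

\begin{examp}
Let $S$ be the five-dimensional simplex whose group is the direct sum of two
copies of the group of $2\Delta_2$. Then $w(S)=4$ and $w^*(S)=6$, so
$c(S)=0<c^*(S)$. The only nonempty proper sets of coordinates with integral sum
are the two blocks. So $S$ is a Cayley sum of two polytopes but not of three,
whereas a Delzant defect polytope always has at least three summands. Part (c) of
Theorem \ref{A} is sharp in this sense.
\end{examp}

\subsection{Small values of $c(P)$}
For an $r$-simplex, \eqref{Phi} gives $c(S)=(r+1)N_0+N_1$, where $N_j$ counts the
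elements of $\Lambda_S$ with exactly $j$ zero coordinates; compare
\cite[Proposition 3.2]{DN}. If $S$ has width at least two, the proof of Theorem
\ref{A}(c) shows that for each $i$ some element has no zero coordinate outside
$\{i\}$. Hence $c(S)\geq r+1$, with equality for $2\Delta_r$. We expect the same
bound in general.

\begin{con}
A simple lattice polytope of dimension $r$ and lattice width at least two
satisfies $c(P)\geq r+1$.
\end{con}

\end{document}
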